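\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The optimal exponent for outer commutator words]
{The optimal exponent in the uniform conciseness of outer commutator words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F10; Secondary 20F12, 20F24}
\keywords{Outer commutator words; Verbal subgroups; Conciseness}

\begin{abstract}
Let $\omega$ be an outer commutator word taking $m$ values in a group $G$.
We show that $|\omega(G)|\le 2^{Cm^{\log_3 2}}$ for an absolute constant $C$,
and we give examples with $|\omega(G)|=2^{(m-1)^{\log_3 2}}$ for infinitely many $m$.
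Thus the exponent $\log_3 2=0.6309\ldots$ is optimal.
The previous uniform bounds, due to Fern\'andez-Alcober and Morigi, were $2^{m-1}$ for
soluble groups and $(m-1)^{m-1}$ for the others.
The proof rests on a sharp lower bound for the dimension of a space of quadratic functions
on the set of values of $\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Given a group word $\omega$ and a group $G$, we write $G_\omega$ for the set of values of
$\omega$ in $G$, and $\omega(G)=\gen{G_\omega}$ for the {\em verbal subgroup}.
The {\em outer commutator words} are defined recursively: an indeterminate is such a word,
and so is $[\alpha,\beta]$ whenever $\alpha$ and $\beta$ are outer commutator words with no
indeterminate in common.
We always rename indeterminates so that this last condition holds.
The standard examples are the lower central words, $\gamma_1=x_1$ and
$\gamma_{i+1}=[\gamma_i,\gamma_1]$, and the derived words, $\delta_0=x_1$ and
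$\delta_{i+1}=[\delta_i,\delta_i]$.

Wilson \cite{Wil} proved that outer commutator words are {\em concise}: if $G_\omega$ is
finite, say of size $m$, then $\omega(G)$ is finite.
Brazil, Krasilnikov and Shumyatsky \cite{BKS} obtained $|\omega(G)|\le (m!)^m$ for the words
$\gamma_i$ and $\delta_i$.
To our knowledge, the best bounds available in terms of $m$ alone are the following.
\begin{enumerate}
\item
For every outer commutator word, $|\omega(G)|\le 2^{m-1}$ if $G$ is soluble, and
$|\omega(G)|\le (m-1)^{m-1}$ otherwise. (Fern\'andez-Alcober and Morigi, \cite{FM}.)
\item
For the word $\gamma_2$, $|G'|\le m^{\frac12(7+\log_2 m)}$.
(Guralnick and Mar\'oti \cite{GM}, improving on Segal and Shalev \cite{SS}.)
\end{enumerate}
Fern\'andez-Alcober and Pintonello \cite{FP} have since extended conciseness to values on
normal subgroups, with bounds that also depend on the number of indeterminates.

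It is suggested in \cite{FM} that the bounds in (1) might be brought close to those known
for $\gamma_2$.
Our main result shows that the truth lies strictly between the two.

\begin{thmA}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item
If an outer commutator word $\omega$ takes $m$ values in a group $G$, then
\[
|\omega(G)|\le 2^{Cm^{\log_3 2}}.
\]
\item
If $m=3^k+1$ with $k\ge 1$, there are an outer commutator word $\omega$ and a finite soluble
group $G$ with $|G_\omega|=m$ and $|\omega(G)|=2^{(m-1)^{\log_3 2}}$.
\end{enumerate}
\end{thmA}

So if $F(m)$ is the largest order of $\omega(G)$, over all outer commutator words and all
groups with $|G_\omega|\le m$, then for $m\ge 4$ we have
\[
\tfrac12(m-1)^{\log_3 2}\le \log_2 F(m)\le Cm^{\log_3 2}.
\]
The examples also show that a bound $m^{c\log m}$ fails even if $c$ may depend on $\omega$.

The exponent comes from the next theorem, where $G_\omega$ need not be finite.
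Throughout the paper we put
\[
\theta=\log_2 3,\qquad s=\theta/2.
\]

\begin{thmB}
Let $\omega$ be an outer commutator word and $G$ a group.
Let $f\colon\omega(G)\to A$ and $g\colon\omega(G)\to B$ be epimorphisms onto
finite-dimensional vector spaces over $\F_p$. Then
\[
\dim\gen{f(x)\otimes g(x)\mid x\in G_\omega}\ge(\dim A\cdot\dim B)^s.
\]
In particular, $f$ takes at least $(\dim A)^\theta$ non-zero values on $G_\omega$.
\end{thmB}

If $\omega(G)$ is an elementary abelian $2$-group, this gives the bound
$|\omega(G)|\le 2^{(m-1)^{\log_3 2}}$, which our examples attain.
We have not been able to decide whether this exact bound holds in all groups when $m\ne 3$.
(For $m=3$ it fails in the symmetric group of degree $3$.)
We have not optimized $C$, and for small $m$ the bounds of \cite{FM} are better than those
our proof gives.

The model for Theorem B is the inequality $|U+V|\ge(|U||V|)^s$ for subsets $U,V$ of
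$\{0,1\}^n\subseteq\Z^n$, due to Woodall \cite{Woo} and to Hajela and Seymour \cite{HS}.
For a multilinear map in place of $\omega$, the theorem follows from that inequality by
taking leading monomials.
A commutator word is not multilinear, however: changing one variable has the side effect of
conjugating the others.
We deal with this by inserting conjugations into the word, each of which can be detected by
at most one of $f$ and $g$.
The resulting objects, which we call systems, are introduced in Section \ref{systems}.
The upper bounds are proved in Section \ref{proofs}, and the examples are constructed in
Section \ref{examples}.
The classification of finite simple groups is used once, to bound a Schur multiplier, and
it is not needed when $G$ is soluble.

\section{Systems on the tree of an outer commutator word}
\label{systems}

Fix an outer commutator word $\omega$ in $k$ indeterminates.
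We represent it by a binary tree, as in \cite{FM}: the leaves $1,\ldots,k$ are the
indeterminates, the vertex of a subword $[\alpha,\beta]$ lies immediately below those of
$\alpha$ and $\beta$, and the root is at the bottom.
If $v$ is not the root, we write $v^-$ for the vertex immediately below $v$, and $v^*$ for
the {\em companion} of $v$, the other vertex immediately above $v^-$.
The {\em path} of a leaf runs from that leaf to the root, both included.

We use $[x,y]=x^{-1}x^y$ and the identities
\begin{equation}
\label{identity}
[xy,z]=[y,z^x][x,z]=[x,z]^y[y,z].
\end{equation}
Invariance of a set always refers to conjugation.
In formulas involving $v$ and $v^*$ we write $v$ as the left entry of the commutator.
The other case is obtained by inverting the commutators.

Consider the following data:
\begin{itemize}
\item
a group $E$, a soluble subgroup $G$, a homomorphism $\pi\colon E\to G$ which is the identity
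on $G$, and a normal subgroup $L$ of $G$;
\item
for every vertex $v$, an $L$-invariant subgroup $T_v$ of $\ker\pi$, with $T_v=T_{v^*}$;
\item
for every leaf $i$, a non-empty $L$-invariant subset $Y_i$ of $E$.
\end{itemize}
We put $\Lambda_v=LT_v$, and define sets of values, starting from the leaves, by
\begin{align*}
X_i&=\{y^t\mid y\in Y_i,\ t\in T_i\},\\
X_{v^-}&=\{[a,b]^t\mid a\in X_v,\ b\in X_{v^*},\ t\in T_{v^-}\}.
\end{align*}
Both $X_v$ and $X_{v^*}$ are $\Lambda_v$-invariant.
At the root we omit the subscript.

A homomorphism $f$ defined on $\gen X$ gives a $\Lambda_v$-invariant equivalence relation
$\sim_f$ on each $X_v$, starting from the root.
On $X$, we let $c\sim_f d$ if $f(c^t)=f(d^t)$ for all $t\in\Lambda$.
On any other $X_v$, we let $c\sim_f d$ if $[c^t,b]\sim_f[d^t,b]$ for all $t\in\Lambda_v$ and
$b\in X_{v^*}$.
We call the equivalence classes {\em $f$-classes}, and we write $T_v^f$ for the kernel of
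the action of $T_v$ on the set of $f$-classes of $X_v$.

\begin{dfn}
A {\em system} consists of data as above, two homomorphisms $f$ and $g$ from $\gen X$ to
finite abelian groups, and a division of the leaves into {\em open} and {\em closed} ones,
subject to the following conditions.
\begin{enumerate}
\item[(S1)]
If $i$ is open, then $Y_i$ is a subgroup, and $X_v\subseteq\Lambda_v$ for every $v$ on the
path of $i$.
\item[(S2)]
$T_v=T_v^fT_v^g$ for every vertex $v$.
\item[(S3)]
If $i$ is closed, then $Y_i$ lies in a single $f$-class or in a single $g$-class.
If $i$ is open, the same is true of $Y_i\cap T_i$.
\end{enumerate}
\end{dfn}

For example, let $N_1,\ldots,N_k$ be normal subgroups of a soluble group $G$.
Taking $E=L=G$, $T_v=1$, $Y_i=N_i$ and all leaves open, we get a system for any $f$ and $g$.
We call it a {\em plain\/} system.
Here $X$ is the set of values of $\omega$ on $N_1\times\cdots\times N_k$, and we write
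$\gen X=\omega(N_1,\ldots,N_k)$.

\begin{lem}
\label{operations}
Each of the following operations turns a system into a system:
\begin{enumerate}
\item
interchanging $f$ and $g$, or composing them with homomorphisms of finite abelian groups;
\item
replacing $Y_i$, for $i$ open, by an $L$-invariant subgroup;
\item
replacing $Y_i$ by a non-empty $L$-invariant subset which lies in one $f$-class or in one
$g$-class, and closing $i$;
\item
replacing $L$ by $L'$, provided that $\pi(Y_i)\le L'$ for all open $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivalent elements remain equivalent if we shrink the sets $X_v$ or the group $L$, or
compose with a homomorphism. This gives (S2) and (S3).
Condition (S1) needs checking only in (4).
There $\pi(X_v)\subseteq L'$ for $v$ on the path of an open leaf, because $L'$ is normal in
$G$, and so $X_v\subseteq LT_v$ implies $X_v\subseteq L'T_v$.
\end{proof}

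Now fix an open leaf $i$ and a non-empty $L$-invariant subset $Y$ of $Y_i$.
For $v$ on the path of $i$, let $X_v(Y)$ be the set obtained in place of $X_v$ when $Y_i$ is
replaced by $Y$, and put $I_v=I_v(Y)=\gen{X_v(Y)}$.
By (S1), $I_v$ is a normal subgroup of $\Lambda_v$.

\begin{lem}
\label{congruence}
With this notation:
\begin{enumerate}
\item
The subgroups $I_v(Y)$ depend only on $\gen Y$.
\item
If $a,a'\in X_v$ are congruent modulo $I_v$, $b\in X_{v^*}$ and $\kappa\in I_v$, then
$[a',b^\kappa]\equiv[a,b]$ modulo $I_{v^-}$.
\item
If $f(I)=0$, then elements of $X_v$ which are congruent modulo $I_v$ lie in the same
$f$-class.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X_{v^*}$ is $\Lambda_v$-invariant, (\ref{identity}) shows that the elements
$d\in\Lambda_v$ such that $[d,b]\in I_{v^-}$ for all $b\in X_{v^*}$ form a subgroup.
It contains $X_v(Y)$, and hence $I_v$.
Thus $I_{v^-}$ is generated by the $[d,b]^t$ with $d\in I_v$, $b\in X_{v^*}$ and
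$t\in T_{v^-}$, and (1) follows by induction along the path.

For (2), write $\kappa a'=ad$ with $d\in I_v$. By (\ref{identity}),
\[
[a',b^\kappa][\kappa,b]=[\kappa a',b]=[d,b^a][a,b],
\]
and both $[\kappa,b]$ and $[d,b^a]$ lie in $I_{v^-}$.
Finally, (3) follows from (2) by induction from the root.
\end{proof}

A subgroup $N$ of $Y_i$ is {\em admissible} if it is normal in $Y_i$, is $L$-invariant and
contains $Y_i\cap T_i$.
The next lemma is the reason for introducing systems: it says that we stay within this
class when we take differences of $g$ along $N$.
The construction is akin to that of the cube groups of Host and Kra \cite{HK}.

\begin{lem}
\label{double}
Let $i$ be an open leaf of a system, let $N\le Y_i$ be admissible, and put $I=I(N)$.
Suppose that either {\rm(a)} $Y=Y_i$, or {\rm(b)} $Y$ is an $L$-invariant coset of $N$ in
$Y_i$. Then there is a system in $E\times E$, with $G$ and $L$ embedded diagonally and
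$\hat\pi(x,y)=\pi(x)$, whose set of values $\hat X$ and homomorphisms $\hat f,\hat g$
satisfy:
\begin{enumerate}
\item
If $(c,c')\in\hat X$, then $c,c'\in X$ and $c^{-1}c'\in I$.
\item
As $(c,c')$ runs over $\hat X$, the component $c$ runs over $X(Y)$, and the elements
$c^{-1}c'$ generate $I$.
\item
$\hat f(c,c')=f(c)+f(I)$ and $\hat g(c,c')=g(c')-g(c)$.
\end{enumerate}
Its open leaves are those of the given system, except that $i$ is closed in case {\rm(b)}.
\end{lem}

We call this system the {\em open double\/} in case (a), and a {\em closed double\/} in
case (b).

\begin{proof}
Let $I_v=I_v(N)$ for $v$ on the path of $i$.
Put $I_{v^*}=I_v$ for the companions of these vertices, and $I_w=1$ for all remaining
vertices $w$. Thus $I_w$ is always normal in $\Lambda_w$. Define
\begin{gather*}
\hat T_w=\{(t,t\kappa)\mid t\in T_w,\ \kappa\in I_w\},\qquad
\hat Y_i=\{(y,yn)\mid y\in Y,\ n\in N\},\\
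\hat Y_j=\{(y,y)\mid y\in Y_j\}\quad\text{for $j\ne i$.}
\end{gather*}
Since $X_w$ is $\Lambda_w$-invariant, $\hat X_w\subseteq X_w\times X_w$.
Moreover, $c'\in cI_w$ for every $(c,c')\in\hat X_w$.
On the path of $i$, this follows inductively from Lemma \ref{congruence}(2).
Off the path we have $c'=c^\kappa$ with $\kappa\in I_w$, and there we assert the congruence
only when $X_w\subseteq\Lambda_w$, in which case it is clear.
This proves (1) and (S1).

The first assertion of (2) is clear.
For the second, we show by induction along the path that every $d\in X_v(N)$ occurs in a
pair $(a,ad)\in\hat X_v$. This holds at the leaf.
Given such a pair and $b\in X_{v^*}$, put $b_0=b^{a^{-1}}$, which lies in $X_{v^*}$ by (S1).
Then $(b_0,b_0)\in\hat X_{v^*}$.
If $c=[a,b_0]$ and $e=[d,b]$, then $[ad,b_0]=ec$, so $(c,ec)\in\hat X_{v^-}$.
Now $\hat X_{v^-}$ is invariant under the diagonal copy of $\Lambda_{v^-}$.
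Conjugating by $c^{-1}$ gives $(c,ce)\in\hat X_{v^-}$.
(If $v$ is a right entry, we obtain a pair of this form directly.)
Conjugating further by $T_{v^-}$ completes the induction.

Define $\hat f$ and $\hat g$ by (3), and let $\bar f$ be $f$ modulo $f(I)$.
Both components of an element of $L\hat T_w$ lie in $\Lambda_w$.
So, by induction from the root, two pairs in $\hat X_w$ are $\hat f$-equivalent if their
first components are $\bar f$-equivalent, and they are $\hat g$-equivalent if they are
$g$-equivalent in each component.
Hence $\hat T_w^{\hat f}$ contains $1\times I_w$ and the diagonal copy of $T_w^f$, while
$\hat T_w^{\hat g}$ contains the diagonal copy of $T_w^g$.
This proves (S2). For the same reason (S3) holds at the leaves $j\ne i$.
Finally, the first components of $\hat Y_i\cap\hat T_i$ in case (a), and those of $\hat Y_i$
in case (b), lie in one coset of $N$.
They are therefore $\bar f$-equivalent by Lemma \ref{congruence}(3), and (S3) holds at $i$.
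\end{proof}

\section{Proof of Theorems A and B}
\label{proofs}

We begin with the numerical inequality behind the sumset theorem of \cite{Woo,HS}.
A short proof is included in the appendix.

\begin{lem}
\label{woodall}
For all non-negative real numbers $a_0,a_1,b_0,b_1$,
\[
(a_0b_0)^s+(a_1b_1)^s+\max\{(a_0b_1)^s,(a_1b_0)^s\}\ge\big((a_0+a_1)(b_0+b_1)\big)^s.
\]
\end{lem}

\begin{thm}
\label{tensor}
Suppose that, in a system, the images $A$ and $B$ of $f$ and $g$ are vector spaces over
$\F_p$, of dimensions $a$ and $b$.
Then $Z=\gen{f(c)\otimes g(c)\mid c\in X}$ has dimension at least $(ab)^s$.
\end{thm}

\begin{proof}
We use induction on four quantities, in lexicographic order: the number of open leaves, the
sum $a+b$, the derived length of $L$, and the number of open leaves $i$ with
$\pi(Y_i)\not\le L'$. We may assume that $ab\ne 0$.

Suppose first that all leaves are closed.
We claim that every $f$-class of $X_v$ meets every $g$-class.
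Take $x^t,y^{t'}\in X_v$ with $t,t'\in T_v$, where $x$ and $y$ lie in $Y_v$ if $v$ is a leaf,
and are commutators of values at the two vertices above $v$ otherwise.
There is an element $z$ of the same kind with $z\sim_f x$ and $z\sim_g y$, by (S3) at a leaf,
and by the claim for the two vertices above $v$ elsewhere.
By (S2) we can choose $\tau\in tT_v^f\cap t'T_v^g$.
Then $z^\tau\sim_f x^t$ and $z^\tau\sim_g y^{t'}$, proving the claim.
At the root it gives $Z=A\otimes B$, of dimension $ab\ge(ab)^s$.

Now suppose that there is an open leaf.
If $L=1$, we can close it, by (S1), (S3) and Lemma \ref{operations}(3).
So $L\ne 1$, and by Lemma \ref{operations}(4) we may assume that $\pi(Y_i)\not\le L'$ for some
open leaf $i$. Put $N_0=Y_i\cap L'T_i$.
As $\Lambda_i/L'T_i$ is abelian, every subgroup $N$ with $N_0\le N\le Y_i$ is admissible, and
its cosets in $Y_i$ are $L$-invariant. For such an $N$, put
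\[
A_1=f(I(N)),\quad B_1=g(I(N)),\quad A_0=A/A_1,\quad B_0=B/B_1,
\]
and denote the dimensions of these spaces by $a_1,b_1,a_0,b_0$.

Assume that $(A_1,B_1)$ is either $(0,0)$ or $(A,B)$ for every $N$.
If $N_0$ gives $(A,B)$, we replace $Y_i$ by $N_0$ and use induction.
If $N_0$ gives $(0,0)$, choose $x\in Y_i$ such that $f$ is not zero on $X(xN_0)$.
Then $\gen{xN_0}$ gives $(A,B)$.
By Lemma \ref{congruence}, the coset $xN_0$ lies in one $f$-class, and replacing $Y_i$ by
$xN_0$ does not change $A$ or $B$. So we close $i$ and again use induction.

It remains to consider an $N$ for which $(A_1,B_1)$ is neither $(0,0)$ nor $(A,B)$.
Replacing $Y_i$ by $N$, we get by induction
\[
\dim\big(Z\cap(A_1\otimes B_1)\big)\ge(a_1b_1)^s.
\]
Let $\bar Z$ be the image of $Z$ in $A_0\otimes B$.
Also by induction, the image of $\bar Z$ in $A_0\otimes B_0$ has dimension at least
$(a_0b_0)^s$. We claim that
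\begin{equation}
\label{cross}
\dim\big(\bar Z\cap(A_0\otimes B_1)\big)\ge(a_0b_1)^s.
\end{equation}

For $x\in Y_i$, consider the closed double for the coset $xN$.
In it, $\hat g$ has image $B_1$, and $\hat f$ has some image $A_x\le A_0$.
These images add up to $A_0$, because $X$ is the union of the sets $X(xN)$.
Writing $\bar f$ for $f$ modulo $A_1$, we have
\[
\hat f(c,c')\otimes\hat g(c,c')=\bar f(c')\otimes g(c')-\bar f(c)\otimes g(c)\in\bar Z.
\]
So these tensors span a subspace $Z_x$ of $\bar Z\cap(A_x\otimes B_1)$.
Choose $x_1,\ldots,x_n$ so that the subspaces $U_j=A_{x_1}+\cdots+A_{x_j}$ go from $U_0=0$ to
$U_n=A_0$, and put $d_j=\dim U_j/U_{j-1}$.
Closed doubles have fewer open leaves, so the image of $Z_{x_j}$ in
$(A_0/U_{j-1})\otimes B_1$ has dimension at least $(d_jb_1)^s$.
The spaces $Z_{x_1},\ldots,Z_{x_{j-1}}$ have zero image there.
Hence $\sum_j Z_{x_j}$ has dimension at least $\sum_j(d_jb_1)^s\ge(a_0b_1)^s$, as $s<1$.
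This proves (\ref{cross}).

Consequently $\dim Z\ge(a_1b_1)^s+(a_0b_0)^s+(a_0b_1)^s$.
Interchanging $f$ and $g$, we may replace the last term by $(a_1b_0)^s$.
Now apply Lemma \ref{woodall}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may factor out $\omega(G)'$.
Since $\omega(G)$ contains a term of the derived series of $G$, the group $G$ is then soluble.
Apply Theorem \ref{tensor} to the plain system with all $N_i=G$.
The last assertion is the case $f=g$.
\end{proof}

Theorem B controls ranks.
To control the order of an abelian verbal subgroup, we must also account for large primes
and for prime powers.
A {\em curve of degree at most $e$} in an abelian group is a sequence of the form
$\phi(\lambda)=\sum_{j=0}^e\binom{\lambda}{j}w_j$, for $\lambda=0,1,2,\ldots$
We write abelian verbal subgroups additively when convenient.

\begin{lem}
\label{curves}
Consider a plain system in which $W=\omega(N_1,\ldots,N_k)$ is finite, abelian and
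non-trivial. There exist a leaf $i$, a normal subgroup $N$ of $G$ contained in $N_i$, and a
prime $p$ such that:
\begin{enumerate}
\item
The subgroup $P=I(N)$ is non-trivial, and $p^3P=0$.
\item
For every value $(c,c')$ of the open double, there is a curve $\phi$ of degree at most $3$,
with values in $X\cap(c+P)$, such that $\phi(0)=c$ and $\phi(1)=c'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W_v=\gen{X_v}$, and define normal subgroups $K_v$ of $G$ by $K=1$ at the root and
\[
K_v=\{x\in W_v\mid [x,W_{v^*}]\le K_{v^-}\}.
\]
Changing the value at $v$ by an element of $K_v$ changes the value at $v^-$ by an element of
$K_{v^-}$, and so has no effect at the root.
Also, a normal subgroup $N\le N_i$ of $G$ satisfies $I(N)=1$ if and only if $N\le K_i$.
Call a normal subgroup $M$ of $G$ {\em negligible} if $M\cap N_j\le K_j$ for every leaf $j$.
In that case $[W_v,M]\le K_v$ for all $v$, as we see by conjugating all the variables by an
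element of $M$.

Since $G$ is soluble and not negligible, it has a normal subgroup $Q$ which is not
negligible, but such that $Q'$ is.
Replace $Q$ by $Q\cap W_v$ whenever the latter is not negligible.
After doing this for each vertex in turn, every $v$ is either {\em full}, meaning that
$Q\le W_v$, or is such that $Q\cap W_v$ is negligible.
Call a leaf $j$ {\em visible} if $Q\cap N_j\not\le K_j$.
Visible leaves exist, and they are full.

If the root is full, let $i$ be any visible leaf.
Otherwise let $u$ be a vertex which is not full and has a visible leaf $i$ above it, with
$u$ as far from the root as possible.
Let $v$ be the vertex on the path of $i$ with $v^-=u$.
Then $v$ is full, and $v^*$ is either full or has no visible leaf in its subtree.

We prove (2) for every normal subgroup $N$ of $G$ contained in $Q$.
The element $c'$ is obtained from an expression $c=\omega(x_1,\ldots,x_k)$ by replacing $x_i$
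by $x_in$, with $n\in N$, and conjugating at each vertex $w$ by some $\kappa_w\in I_w\le Q$.
Let $\phi(\lambda)$ be the result of using $n^\lambda$ and $\kappa_w^\lambda$ instead.
Then $(c,\phi(\lambda))\in\hat X$, so we only have to bound the degree of $\phi$.
The value $c_w(\lambda)$ at any vertex $w$ has the form $c_w(0)h(\lambda)$, where
\begin{equation}
\label{shape}
h(\lambda)=q_1^\lambda\cdots q_r^\lambda\quad\text{for some $q_1,\ldots,q_r\in Q$.}
\end{equation}
If the root is full, then $Q$ is abelian and $\phi$ has degree at most $1$.

Otherwise $D=Q\cap W_u$ is negligible.
The elements $\kappa_w$ used at $u$, at the vertices below $u$, and at the companions of all
these, lie in $D$, and can therefore be omitted.
So $\phi(\lambda)=\Phi([c_v(\lambda),c_{v^*}(\lambda)])$, where $\Phi\colon W_u\to W$ takes
successive commutators with fixed elements and is constant on the cosets of $K_u$.
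As $D$ centralizes every $W_w/K_w$, repeated use of (\ref{identity}) gives
\[
\Phi(yd)=\Phi(dy)=\Phi(y)+\Phi(d)\qquad(y\in W_u,\ d\in D).
\]
Put $a=c_v(0)$ and $b=c_{v^*}(0)$.

Suppose that $v^*$ is full. Then $\gamma_3(Q)\le[Q',W_v]\le K_v$, and hence
$\gamma_4(Q)\le[K_v,W_{v^*}]\le K_u$.
We have $[c_v(\lambda),c_{v^*}(\lambda)]=[a,b]h(\lambda)$, where $h$ is as in (\ref{shape})
and takes values in $D$.
By the Hall--Petresco formula \cite[Section 6]{Hal}, there are elements $z_j\in\gamma_j(Q)$,
independent of $\lambda$, such that
$h(\lambda)=z_1^{\binom{\lambda}{1}}z_2^{\binom{\lambda}{2}}\cdots z_\lambda$.
By induction on $j$, every $z_j$ lies in $D$.
Therefore $\phi(\lambda)=c+\sum_{j=1}^3\binom{\lambda}{j}\Phi(z_j)$.

Suppose next that there is no visible leaf in the subtree of $v^*$.
Then $[W_{v^*},Q]\le K_{v^*}$.
So we may replace $c_{v^*}(\lambda)$ by $b$, and by (\ref{identity}) the map
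$\chi(q)=\Phi([q,b^a])$ is a homomorphism from $Q$ to $W$.
Writing $c_v(\lambda)=ah(\lambda)$, we get $\phi(\lambda)=c+\chi(h(\lambda))$, which has
degree at most $1$. This proves (2).

In particular, for all $n\in Q$ and $x_j\in N_j$, the sequence
\begin{equation}
\label{power}
\phi(\lambda)=\omega(x_1,\ldots,x_{i-1},n^\lambda,x_{i+1},\ldots,x_k)
\end{equation}
is a curve of degree at most $3$ with $\phi(0)=0$. It vanishes at $\lambda=6|W|$.
By Lemma \ref{congruence}(1), $Q^{6|W|}\le K_i$.
Thus $Q/(Q\cap K_i)$ is a non-trivial abelian group of finite exponent, and there is a prime
$p$ such that $N=\{n\in Q\mid n^p\in K_i\}$ is not contained in $K_i$. So $P=I(N)\ne 0$.
For $n\in N$, the curve (\ref{power}) has period $p$.
If $\Delta$ is the difference operator, then $(1+\Delta)^p\phi=\phi$, so that
$p\Delta\phi=\Delta^2\rho(\Delta)\phi$ for an integer polynomial $\rho$.
Hence $p^3\Delta\phi=\Delta^4\rho(\Delta)^3\phi=0$, and $p^3\phi(1)=0$.
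As the elements $\phi(1)$ generate $P$, this proves (1).
\end{proof}

For a finite group $A$, let $\ell_p(A)$ be the exponent of the prime $p$ in $|A|$.

\begin{lem}
\label{fibres}
Consider a system with $L=G$ and all leaves open.
Suppose that $f=f_0\circ\pi$, where $f_0$ is a homomorphism on $\pi(\gen X)$ whose kernel is
normal in $G$. Let $A$ be the image of $f$, and suppose that the image $B$ of $g$ is a vector
space over $\F_p$. Then
\[
\sum_{0\ne\alpha\in A}\dim\gen{g(c)\mid c\in X,\ f(c)=\alpha}
\ge\big(\tfrac13\ell_p(A)\dim B\big)^s.
\]
\end{lem}

\begin{proof}
Let $R(A)$ be the $\F_p$-space with basis $\{e_\alpha\mid 0\ne\alpha\in A\}$, and put $e_0=0$.
The sum in the statement is the dimension of
\[
Z=\gen{e_{f(c)}\otimes g(c)\mid c\in X}\le R(A)\otimes B.
\]
We argue by induction on $|A|$, and we may assume that $A\ne 0$.
Apply Lemma \ref{curves} to the images in $G/\ker f_0$ of the normal subgroups $\pi(Y_j)$,
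and take the preimage in $Y_i$ of the resulting subgroup.
This is an admissible subgroup $N$ such that $A_1=f(I(N))$ is non-zero and has exponent
dividing the cube of some prime.
Put $B_1=g(I(N))$, $A_0=A/A_1$ and $B_0=B/B_1$, and let $a_j=\frac13\ell_p(A_j)$ and
$b_j=\dim B_j$. Note that $\dim A_1/pA_1\ge a_1$.

Choose representatives for the cosets of $A_1$ in $A$, with $0$ representing $A_1$, and let
$\tilde\alpha$ be the representative of $\alpha+A_1$.
Define a linear map $\mu\colon R(A)\to A_1/pA_1$ by
$\mu(e_\alpha)=\alpha-\tilde\alpha+pA_1$.

Replacing $Y_i$ by $N$, and applying $\mu\otimes 1$ and Theorem \ref{tensor}, we find that
$Z\cap(R(A_1)\otimes B_1)$ has dimension at least $(a_1b_1)^s$.
This subspace is annihilated by the first map in each of the sequences
\begin{align*}
R(A)\otimes B&\longrightarrow R(A_0)\otimes B\longrightarrow R(A_0)\otimes B_0,\\
R(A)\otimes B&\longrightarrow R(A)\otimes B_0\longrightarrow R(A_0)\otimes B_0.
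\end{align*}
By induction, the image of $Z$ in $R(A_0)\otimes B_0$ has dimension at least $(a_0b_0)^s$.

In the first sequence, the image of $Z$ in the middle term contains the tensors
$e_{\hat f(c,c')}\otimes\hat g(c,c')$, where $(c,c')$ is a value of the open double.
The second map annihilates them.
The open double satisfies the hypotheses of the lemma, with images $A_0$ and $B_1$, so by
induction these tensors span a space of dimension at least $(a_0b_1)^s$.

In the second sequence, the image of $Z$ in the middle term contains the tensors
$(e_{f(c')}-e_{f(c)})\otimes(g(c)+B_1)$, and again the second map annihilates them.
Now $\mu(e_{f(c')}-e_{f(c)})=f(c')-f(c)+pA_1$.
By Theorem \ref{tensor}, applied to the open double with the roles of $f$ and $g$
interchanged, these tensors span a space of dimension at least $(a_1b_0)^s$.
Lemma \ref{woodall} completes the proof.
\end{proof}

\begin{lem}
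\label{counting}
Let $S$ be a non-empty finite subset of an $\F_p$-space.
Suppose that a subspace $D$ is spanned by vectors $\phi(1)-\phi(0)$, where each $\phi$ is a
curve of degree at most $e$ with values in $S$. Then $|S|-1\ge p\dim D/(2e^2)$.
\end{lem}

\begin{proof}
Let $U$ be a subspace not containing $D$. One of the curves is not constant modulo $U$.
It then takes at least $\max\{2,p/e\}\ge 1+p/(2e)$ values modulo $U$, since for $p>e$ it is
a polynomial function on $\F_p$ of degree at most $e$.
Adding its coefficients $w_1,\ldots,w_e$ to $U$ decreases the number of cosets of $U$ which
meet $S$ by at least $p/(2e)$.
Starting from $U=0$, we can do this at least $(\dim D)/e$ times.
\end{proof}

We can now settle the abelian case.

\begin{thm}
\label{abelian}
Let $N_1,\ldots,N_k$ be normal subgroups of a soluble group $G$, and suppose that
$W=\omega(N_1,\ldots,N_k)$ is finite and abelian.
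If $\omega$ takes $m$ values on $N_1\times\cdots\times N_k$, then
\[
m-1\ge\frac1{432}\sum_p p\,\ell_p(W)^\theta.
\]
Consequently $\log_2|W|\le C_1(m-1)^{1/\theta}$ for an absolute constant $C_1$.
\end{thm}

\begin{proof}
We use induction on $|W|$, and assume that $W\ne 0$.
Take $i$, $N$, $p$ and $P$ from Lemma \ref{curves}.
Note that $\dim P/pP\ge\ell_p(P)/3$ and that $9^s=3^\theta<6$.

Suppose first that $P=W$, and use bars for images in $W/pW$.
By (\ref{power}), every $w\in X(N)$ is $\phi(1)$ for a curve $\phi$ in $X$ of degree at most
$3$ with $\phi(0)=0$.
Then $\bar\phi\otimes\bar\phi$ is a curve of degree at most $6$ in
$S=\{\bar w\otimes\bar w\mid w\in X\}$.
By Lemma \ref{counting} and Theorem \ref{tensor},
\[
m-1\ge\frac p{72}\dim\gen{\bar w\otimes\bar w\mid w\in X(N)}
\ge\frac p{72}\Big(\frac{\ell_p(W)}3\Big)^\theta\ge\frac p{432}\ell_p(W)^\theta.
\]

Now let $P<W$.
Let $m_1=|X(N)|$, let $m_0$ be the size of the image of $X$ in $W/P$, and let $\alpha$ run
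over the $m_0-1$ non-trivial cosets of $P$ which meet $X$. Then
\[
m-1\ge(m_1-1)+(m_0-1)+\sum_\alpha(|X\cap\alpha|-1).
\]
Form the open double of the plain system in which $f$ and $g$ are the identity map of $W$.
Let $D_\alpha\le P/pP$ be spanned by the images of the differences $c'-c$, where
$(c,c')\in\hat X$ and $c\in\alpha$.
Translating $X\cap\alpha$ into $P$ and reducing modulo $pP$, we get
$|X\cap\alpha|-1\ge\frac p{18}\dim D_\alpha$ from Lemmas \ref{curves} and \ref{counting}.
By Lemma \ref{fibres}, applied to the double with $\hat g$ reduced modulo $pP$,
\[
\sum_\alpha(|X\cap\alpha|-1)\ge\frac p{18}\Big(\frac{\ell_p(W/P)\,\ell_p(P)}9\Big)^s
\ge\frac p{432}\big(\ell_p(W/P)\,\ell_p(P)\big)^s.
\]
The induction hypothesis applies to $P$ and to $W/P$, and Lemma \ref{woodall} gives
$x^\theta+y^\theta+(xy)^s\ge(x+y)^\theta$. The first assertion follows.

Finally, by H\"older's inequality,
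\[
\sum_p\ell_p(W)\log_2p\le\Big(\sum_p p\,\ell_p(W)^\theta\Big)^{1/\theta}
\Big(\sum_p\frac{(\log_2p)^{\theta/(\theta-1)}}{p^{1/(\theta-1)}}\Big)^{1-1/\theta},
\]
and the last series converges because $\theta<2$.
\end{proof}

It remains to bound $\omega(G)'$. For this we need two lemmas on finite groups.
The first is a variant of the polynomial bounds in \cite{SS,GM} for the derived subgroup of
a group with a given number of generators.

\begin{lem}
\label{derived}
If $W=\gen{x_1,\ldots,x_e}$ is finite, then $|W'|\le\prod_{j=1}^e|x_j^W|^2$.
\end{lem}

\begin{proof}
We use induction on $|W|$, and we may assume that $Z=Z(W)\ne W$.
Let $N/Z$ be a minimal normal subgroup of $W/Z$, and put $D=[N,W]\ne 1$ and
$r=\prod_j|x_j^N|$. Then $|N:Z|\le r$.
The class of $x_jD$ in $W/D$ has size at most $|x_j^W|/|x_j^N|$, so it suffices to prove that
$|D|\le r^2$.

Suppose that $N/Z$ is abelian, and let $y\in N\setminus Z$.
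Then $[y,N]$ is a subgroup of $Z$ of order at most $|N:Z|$.
Modulo this subgroup, all conjugates of $y$ centralize $N$.
Hence $N'=[y,N]$ and $|N'|\le r$.
Also, $D/N'$ is the product of the subgroups $[N/N',x_j]$, each of which consists of
commutators with $x_j$ and so has order at most $|x_j^N|$. Thus $|D|\le r^2$.

Otherwise $N/Z$ is a direct product of non-abelian simple groups, and $D=N'$ is a perfect
central extension of $N/Z$.
The Schur multiplier of $N/Z$ is the product of those of its factors.
By the classification, the multiplier of a finite simple group has order at most that of the
group (see \cite{Atl}). Hence $|D|\le|N:Z|^2\le r^2$.
\end{proof}

\begin{lem}
\label{generation}
Let $W$ be a finite group generated by conjugacy classes $S_1,\ldots,S_d$, of sizes
$n_1,\ldots,n_d$.
Then $W$ can be generated by choosing at most $1+2\sqrt{n_j}\ln n_j$ elements from each
$S_j$. Consequently
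\[
\log_2|W'|\le\sum_{j=1}^d\psi(n_j),\qquad
\text{where $\psi(n)=2(1+2\sqrt n\ln n)\log_2n$.}
\]
\end{lem}

\begin{proof}
Put $S=S_d$ and $n=n_d$.
By induction on $d$, applied to $W/\gen S$, we can choose elements of the other classes which
generate a subgroup $K$ with $W=K\gen S$.

Let $K\le H<W$ and $R=S\setminus H$. Then $R$ is not empty.
The subgroup $\gen R$ is normalized by $H$ and by $R$, hence by $W$, and so it contains $S$.
It follows that $R$ lies in no conjugate of $H$, that is, $R\cap R^x\ne\emptyset$ for all
$x\in W$. The average size of $R\cap R^x$ is $|R|^2/n$, and therefore $|R|\ge\sqrt n$.

Now suppose that a subgroup containing $K$ has $r>1$ orbits on $S$.
The stabilizer of each orbit is a proper subgroup of $W$ containing $K$.
By the last paragraph and averaging, some $x\in S$ fails to stabilize at least $r/\sqrt n$ of
the orbits. Adjoining $x$ leaves at most $r(1-\frac1{2\sqrt n})$ orbits.
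So after adjoining at most $2\sqrt n\ln n$ elements of $S$ to $K$ we have a subgroup which is
transitive on $S$, and one more element of $S$ gives $W$.
The last assertion follows from Lemma \ref{derived}.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
The group $W=\omega(G)$ is finite by Wilson's theorem \cite{Wil}.
For $j\ge 0$, let $W_j$ be generated by $W'$ and by the elements $x\in G_\omega$ with
$|x^W|<2^j$.
These subgroups are normal in $G$, with $W_0=W'$, and $W_j=W$ for large $j$.
A non-trivial value of $\omega$ in $G/W_j$ is the image of some $x\in G_\omega$ with
$|x^W|\ge 2^j$, and then it is the image of every element of $x^W$.
So there are at most $m/2^j$ such values.
Since $G/W_j$ is soluble, Theorem \ref{abelian} gives
\[
\log_2|W:W_j|\le C_1(m/2^j)^{1/\theta}.
\]
Hence $W_{j+1}$ is generated modulo $W_j$ by at most $C_1(m/2^j)^{1/\theta}$ values of
$\omega$, each with fewer than $2^{j+1}$ conjugates in $W$.
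Taken together, these values generate $W$ modulo $W'$.

The quotient of $W$ by the intersection of its maximal normal subgroups with non-abelian
quotient is a direct product of non-abelian simple groups, and $\omega$ takes a non-trivial
value in each factor.
Thus there is a single $x_0\in G_\omega$ which lies in none of these maximal normal subgroups.
No maximal normal subgroup of $W$ contains $x_0$ and all the values chosen above, so their
conjugacy classes generate $W$. By Lemma \ref{generation},
\[
\log_2|W|\le C_1m^{1/\theta}+\psi(m)
+C_1m^{1/\theta}\sum_{j\ge 0}2^{-j/\theta}\psi(2^{j+1}).
\]
As $1/\theta=\log_3 2>1/2$, the series converges and $\psi(m)=O(m^{1/\theta})$.
This completes the proof.
\end{proof}

\section{Groups with few values}
\label{examples}

We now construct a group and a word whose values are exactly the pure tensors in a tensor
product.

\begin{proof}[Proof of Theorem A(2)]
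Let $r\ge 0$ and $n\ge 1$, and put $V_0=\F_2^2$ and $V=\F_2^n$.
For $0\le j\le 4r$, let $e_j=\lfloor j/4\rfloor$.
Let $U$ be the group of upper unitriangular matrices over the tensor algebra of $V$, indexed
by $0,\ldots,4r$, whose $(i,j)$ entry lies in $V^{\otimes(e_j-e_i)}$ for $i<j$.
It acts by right multiplication on the space of row vectors
\[
M=\bigoplus_{j=0}^{4r}V_0\otimes V^{\otimes e_j}.
\]
This action commutes with that of $H=\mathrm{GL}(V_0)$, the symmetric group of degree $3$,
on the factor $V_0$. We define
\[
G=M\rtimes(H\times U),\qquad \eta=[\gamma_{4r+2},\gamma_{4r+2}],\qquad
\omega=[\eta,\underbrace{\delta_2,\ldots,\delta_2}_r],
\]
where the last commutator is left-normed.

Let $z\in H$ have order $3$.
Since $U$ is nilpotent of class at most $4r$, we have $\gamma_{4r+2}(G)\le M\gen z$, and so
$\eta(G)\le M$.
On the other hand, $z=[z,\tau]$ for an involution $\tau\in H$, and $x\mapsto[x,z]$ is a
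bijection of $M$.
Therefore $z$ and all elements of $M$ are values of $\gamma_{4r+2}$, and $G_\eta=M$.

As $H''=1$, the values of $\delta_2$ in $G$ act on $M$ as the values of $\delta_2$ in $U$.
If $u$ is one of the latter, the $(i,j)$ entry of $u-1$ is zero whenever $j-i<4$.
Hence the values of $\omega$ are the elements
\[
x(u_1-1)\cdots(u_r-1)=x_0\otimes v_1\otimes\cdots\otimes v_r
\]
of the last summand of $M$, where $x_0\in V_0$ is the first component of $x\in M$, and
$v_j\in V$ is the $(4j-4,4j)$ entry of $u_j$.
Each $v_j$ can be prescribed freely: evaluate $\delta_2$ on the four elementary matrices with
entries $1,1,1,v_j$ in the positions $(4j-4,4j-3),\ldots,(4j-1,4j)$.
So $G_\omega$ is the set of pure tensors in $V_0\otimes V^{\otimes r}$, and
\[
|G_\omega|=1+3(2^n-1)^r,\qquad |\omega(G)|=2^{2n^r}.
\]
For $n=2$ and $r=k-1$, we get $m=3^k+1$ and $|\omega(G)|=2^{2^k}=2^{(m-1)^{\log_3 2}}$.
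\end{proof}

The word $\omega$ depends only on $r$.
If we fix $r=3$ and let $n$ grow, then $\log_2|\omega(G)|$ is asymptotic to
$\frac2{27}(\log_2m)^3$.
Thus no bound of the form $m^{c\log m}$ holds for this word.

\section{Appendix: The inequality of Woodall, Hajela and Seymour}

\begin{proof}[Proof of Lemma \ref{woodall}]
By continuity, homogeneity and symmetry, we may assume that $a_0=b_0=1$ and $a_1\ge b_1>0$.
Put $x=a_1^s$, $y=b_1^s$ and $\nu(y)=(1+y^{1/s})^s$.
We have to show that $1+x+xy\ge\nu(x)\nu(y)$ for $0\le y\le x$.
Since $\nu$ is convex, it is enough to check $y=0$ and $y=x$.
The first case holds because $s<1$.
In the second, we put $x=e^{\theta z}$ and divide by $x$.
As $2^\theta=3$, the inequality becomes $\xi(z)\ge 3$, where
\[
\xi(z)=\frac{1+2\cosh\theta z}{\cosh^\theta z}.
\]
The function $\xi$ is even, $\xi(0)=3$, and $\xi(z)\to 3$ as $z\to\infty$.
Its derivative has the sign of $2\sinh((\theta-1)z)-\sinh z$.
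In the power series of this odd function, the coefficient of $z$ is positive and those of
$z^3,z^5,\ldots$ are negative.
So on $(0,\infty)$ the function $\xi$ first increases and then decreases, and the result
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS}
S. Brazil, A. Krasilnikov and P. Shumyatsky, Groups with bounded verbal conjugacy classes,
{\em J. Group Theory} {\bf 9} (2006), 127--137.

\bibitem{Atl}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
{\em Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{FM}
G. A. Fern\'andez-Alcober and M. Morigi, Outer commutator words are uniformly concise,
{\em J. London Math. Soc.} {\bf 82} (2010), 581--595; arXiv:0911.3048.

\bibitem{FP}
G. A. Fern\'andez-Alcober and M. Pintonello, Conciseness on normal subgroups and new concise
words from outer commutator words, arXiv:2404.00023.

\bibitem{GM}
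R. M. Guralnick and A. Mar\'oti, Average dimension of fixed point spaces with applications,
{\em Adv. Math.} {\bf 226} (2011), 298--308.

\bibitem{HS}
D. Hajela and P. Seymour, Counting points in hypercubes and convolution measure algebras,
{\em Combinatorica} {\bf 5} (1985), 205--214.

\bibitem{Hal}
P. Hall, {\em The Edmonton Notes on Nilpotent Groups}, Queen Mary College Mathematics Notes,
London, 1969.

\bibitem{HK}
B. Host and B. Kra, Nonconventional ergodic averages and nilmanifolds,
{\em Ann. of Math.} {\bf 161} (2005), 397--488.

\bibitem{SS}
D. Segal and A. Shalev, On groups with bounded conjugacy classes,
{\em Quart. J. Math. Oxford} {\bf 50} (1999), 505--516.

\bibitem{Wil}
J. C. R. Wilson, On outer-commutator words, {\em Canad. J. Math.} {\bf 26} (1974), 608--620.

\bibitem{Woo}
D. R. Woodall, A theorem on cubes, {\em Mathematika} {\bf 24} (1977), 60--62.

\end{thebibliography}

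\end{document}
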